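\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Low}{\mathbf{Low}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Kronecker sequences never attain Beck's bound for balls}
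\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any $N$ points in the torus $\T^d$, $d\ge2$, have discrepancy $\gg N^{(d-1)/2d}$ with respect to balls. We prove that for the Kronecker sequence $(n\alpha)$ the ratio of the discrepancy to this bound tends to infinity, uniformly in $\alpha$. In this normalization, this answers a question of Dolgopyat and Fayad. The proof combines a count of square classes of values of real quadratic forms with discrete restriction for the sphere.

We also show that the balls whose individual discrepancy is $O(N^{(d-1)/2d})$ form a null set for every totally irrational $\alpha$, and a set of full Hausdorff dimension for every badly approximable $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is how evenly an orbit of a toral translation can visit Euclidean balls. There are two parts, with unrelated methods. The first gives lower bounds for the discrepancy that hold for every translation vector. The second constructs many exceptional balls for which the discrepancy stays small.

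We begin with notation. Throughout, $d\ge2$ and
\[
\sigma:=\frac{d-1}{2}.
\]
For $y\in\T^d=\R^d/\Z^d$ and $0<r<1/2$, let $B(y,r)$ be the closed ball with centre $y$ and radius $r$. Given $\alpha\in\R^d$, put
\[
D_N(\alpha;y,r):=\#\{0\le n<N: n\alpha\in B(y,r)\}-N\vol B(y,r),
\]
and define the \emph{maximal discrepancy} by
\[
\overline D_N(\alpha):=\sup_{y,r}|D_N(\alpha;y,r)|.
\]
We write $\|\cdot\|$ for the distance to $\Z$ and $|\cdot|$ for the Euclidean norm. The vector $\alpha$ is \emph{totally irrational} if $\|k\cdot\alpha\|>0$ for all nonzero $k\in\Z^d$. It is \emph{badly approximable} if $|k|^d\|k\cdot\alpha\|$ is bounded away from zero for these $k$.

\subsection{The maximal discrepancy}
Sharpening a theorem of Schmidt \cite{Sch}, Beck \cite{Beck87} and Montgomery \cite{Mon} showed that any $N$ points have discrepancy $\gg N^{\sigma/d}$ with respect to balls; see \cite{BCT} for the statement on $\T^d$. Randomized constructions come within a factor $\sqrt{\log N}$ of this bound \cite{BC}.

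Kronecker sequences are natural candidates for attaining it. Dolgopyat and Fayad \cite{DF1} proved that $N^{-\sigma/d}D_N(\alpha;y,r)$ has a limit law when $(\alpha,y,r)$ is random. If $\alpha$ is badly approximable, then the root mean square of $D_N$ over the centres is $O(N^{\sigma/d})$; see Lemma \ref{lem:L2}, and \cite{BG} for recent work on mean square discrepancies. Much less is known about the supremum. Harman \cite{Har} obtained $\overline D_N(\alpha)\ll N^{(d-1)/(d+1)+\varepsilon}$ for almost every $\alpha$. We know of no lower bound valid for every $\alpha$ beyond the one for arbitrary point sets.

For boxes, the almost sure size of the maximal discrepancy was found by Beck \cite{Beck94}. In \cite[\S3.1]{DF2}, Dolgopyat and Fayad ask whether the normalized maximal discrepancy for boxes always has positive upper limit, whether this upper limit is finite for some $\alpha$, and how the lower limit behaves. They then ask the same for balls. They do not specify a normalization for balls. We take $N^{\sigma/d}$, the order both of the general lower bound and of their limit law, and we take absolute values in $\overline D_N$, as is customary. The first question is then answered by the general lower bound, and the other two read as follows.

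\begin{problem}\label{prob}
Is there an $\alpha$ with $\overline D_N(\alpha)=O(N^{\sigma/d})$? What is $\liminf_N N^{-\sigma/d}\overline D_N(\alpha)$ for almost every $\alpha$, and for every $\alpha$?
\end{problem}

Our first theorem settles Problem \ref{prob}: no such $\alpha$ exists, and the lower limit is always infinite.

\begin{theorem}\label{thm:max}
Let $I\subset(0,1/2)$ be an interval of positive length. Then
\[
\lim_{N\to\infty}\ \inf_{\alpha\in\R^d}\ \sup_{y\in\T^d,\ r\in I}\frac{|D_N(\alpha;y,r)|}{N^{(d-1)/2d}}=\infty .
\]
\end{theorem}

Since $\alpha$ may be rational and may depend on $N$, we also obtain:

\begin{corollary}
No sequence of rank one lattice point sets $\{ng_N/N:0\le n<N\}$, with $g_N\in\Z^d$ and $N\to\infty$, has discrepancy $O(N^{\sigma/d})$ with respect to balls.
\end{corollary}

\begin{remark}
The proof uses compactness and gives no rate of divergence. We do not determine the true order of $\overline D_N(\alpha)$.
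\end{remark}

As in \cite{DF1}, the main terms of the Fourier series of $D_N$ are indexed by the points $(u,z)$ of a lattice in $\R^d\times\R$ that depends on $\alpha$ and $N$. They oscillate in the rescaled radius with frequencies $|u|$, and we must make many of them resonate. In the circle problem there are two classical ways to do this. Hardy \cite{Hardy} used Dirichlet's theorem. That does not help here, since it may return a very small radius, and the lattice changes if we change $N$ to compensate. Ingham \cite{Ing} exploited the linear independence of square roots. In \cite{DF1} the necessary independence is available because the lattice is generic.

We follow Ingham's approach, but we have to treat every lattice. The main step is to show that the numbers $|u|^2$ always spread over many square classes of the field generated by the coordinates. Different classes oscillate independently. Inside a class we have no information on the phases, and there we use the discrete restriction theorem of Bourgain and Demeter \cite{BD}.

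\subsection{Individual balls}
In Theorem \ref{thm:max} the ball is allowed to change with $N$. To study fixed balls, define
\[
\Low(\alpha):=\Big\{(y,r)\in\T^d\times(0,1/2):\ \sup_{N\ge1}N^{-\sigma/d}|D_N(\alpha;y,r)|<\infty\Big\}.
\]
The method of Theorem \ref{thm:max} shows that this set is small in measure.

\begin{theorem}\label{thm:null}
For every totally irrational $\alpha$, the set $\Low(\alpha)$ has Lebesgue measure zero.
\end{theorem}

It can nevertheless be large in dimension.

\begin{theorem}\label{thm:dim}
Let $\alpha_1,\alpha_2,\dots$ be badly approximable vectors in $\R^d$. For every nonempty open set $U\subset\T^d\times(0,1/2)$, the set
\[
U\cap\bigcap_{l\ge1}\Low(\alpha_l)
\]
has Hausdorff dimension $d+1$.
\end{theorem}

Theorem \ref{thm:dim} is proved by a Cantor construction in the space of balls. Mean square estimates in the centre narrowly fail to control all $N$ at once. A fourth moment estimate in the radius supplies the missing saving.

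\section{Preliminaries}

We write $e(t)=e^{2\pi it}$ and $t_+=\max(t,0)$. Let $\chi_r=1_{B(0,r)}-\vol B(0,r)$. Then $\widehat\chi_r(0)=0$, and $\widehat\chi_r(k)=r^{d/2}|k|^{-d/2}J_{d/2}(2\pi r|k|)$ for $k\ne0$. The asymptotics of Bessel functions give, with $\vartheta=(d+1)\pi/4$,
\begin{equation}\label{eq:bessel}
\widehat\chi_r(k)=\frac{r^\sigma\cos(2\pi r|k|-\vartheta)}{\pi|k|^{\sigma+1}}+O(|k|^{-\sigma-2}),\qquad \partial_r\widehat\chi_r(k)\ll|k|^{-\sigma}.
\end{equation}
Here and below, $r$ lies in a fixed compact subset of $(0,1/2)$. Since $D_N(\alpha;y,r)=\sum_{0\le n<N}\chi_r(y-n\alpha)$, the $k$-th Fourier coefficient of $D_N$ in the variable $y$ is
\begin{equation}\label{eq:coef}
\widehat\chi_r(k)\Delta_N(k\cdot\alpha),\qquad \Delta_N(t):=\sum_{0\le n<N}e(-nt).
\end{equation}
We have $|\Delta_N(t)|\le\min(N,\|t\|^{-1})$ for all $t$, and $|\Delta_N(t)|\ge 2N/\pi$ if $\|t\|\le1/(2N)$. We often use the identity $d=2\sigma+1$.

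\subsection{Preliminaries for Theorems \ref{thm:max} and \ref{thm:null}}

\begin{lemma}\label{lem:one}
Let $\cR\subset(0,1/2)$ be compact and of positive measure. If $k\ne0$ and $\|k\cdot\alpha\|\le1/(2N)$, then
\[
\int_\cR\int_{\T^d}|D_N(\alpha;y,r)|\,dy\,dr\gg_\cR N|k|^{-\sigma-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coef}, it is enough to show that $\int_\cR|\widehat\chi_r(k)|\,dr\gg|k|^{-\sigma-1}$. For large $k$ this follows from \eqref{eq:bessel}, the inequality $|\cos|\ge\cos^2$ and the Riemann--Lebesgue lemma. For each of the remaining $k$ the integral is positive, because $J_{d/2}$ has isolated zeros.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $c>0$ and $\kappa\ge1$. Suppose that $\|k\cdot\alpha\|\ge cN^{-1}(\kappa/|k|)^d$ whenever $0<|k|\le\kappa$. Then
\[
\Big(\int_{\T^d}|D_N(\alpha;y,r)|^2\,dy\Big)^{1/2}\ll_c N\kappa^{-\sigma-1}.
\]
\end{lemma}

\begin{proof}
By Parseval's identity, the integral is $\ll\sum_K K^{-d-1}\sum_{0<|k|\le K}|\Delta_N(k\cdot\alpha)|^2$, where $K$ runs over the powers of two. If $K\le\kappa/2$, the numbers $k\cdot\alpha$ with $|k|\le K$ are $\gg N^{-1}(\kappa/K)^d$ apart modulo one. So the inner sum is $\ll N^2(K/\kappa)^{2d}$. If $K>\kappa/2$, split the range of $k$ into $O((K/\kappa)^d)$ sets of diameter at most $\kappa$. On each of them the numbers $k\cdot\alpha$ are $c/N$ apart modulo one, so the inner sum is $\ll N^2(K/\kappa)^d$. Summing over $K$ gives $O(N^2\kappa^{-d-1})$.
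\end{proof}

\begin{lemma}\label{lem:kron}
Let $V_1,\dots,V_s$ be $\Q$-subspaces of $\R$ whose sum is direct. Let $f_i$ be a trigonometric polynomial on $\R$ with frequencies in $V_i\setminus\{0\}$. Then
\[
\sum_i\sup|f_i|\le4\sup\Big|\sum_if_i\Big|.
\]
\end{lemma}

\begin{proof}
Given $t_1,\dots,t_s$, Kronecker's theorem provides a $t$ for which every $f_i(t)$ is as close as we wish to $f_i(t_i)$. Hence the oscillation ($\sup$ minus $\inf$) of $\operatorname{Re}\sum f_i$ is the sum of the oscillations of the $\operatorname{Re}f_i$. Each $\operatorname{Re}f_i$ has mean zero, so its oscillation is at least $\sup|\operatorname{Re}f_i|$. The same holds for the imaginary parts.
\end{proof}

For an almost periodic function $f$ on $\R^d$, let $[f]_s$ denote the $s$-th root of the mean value of $|f|^s$. The following is \cite[Theorem 2.2]{BD} for the sphere, after letting the radius of the averaging ball tend to infinity.

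\begin{lemma}[Bourgain--Demeter]\label{lem:BD}
Let $s_0=2(d+1)/(d-1)$, $\varepsilon>0$ and $0<\delta<1$. If $\Xi$ is a $\delta$-separated subset of the unit sphere of $\R^d$, then for all complex numbers $a_\xi$,
\[
\Big[\sum_{\xi\in\Xi}a_\xi e(\xi\cdot x)\Big]_{s_0}\ll_{d,\varepsilon}\delta^{-\varepsilon}\Big(\sum_{\xi\in\Xi}|a_\xi|^2\Big)^{1/2}.
\]
\end{lemma}

\subsection{Preliminaries for Theorem \ref{thm:dim}}
A \emph{cube of level} $a$ is a closed dyadic cube in $\R^{d+1}$ of side $2^{-a}$. Fix a cube $C_0$ of level $a_0$.

\begin{definition}
Let $a_0\le a<b$. A set $E\subset C_0$ is $(a,b,\delta)$-thin if, inside every cube of level $a$ contained in $C_0$, the proportion of cubes of level $b$ that meet $E$ is at most $\delta$.
\end{definition}

The next lemma is a version of the Cantor constructions of Peres--Schlag \cite{PS} and Badziahin--Velani \cite{BV}; compare the Cantor potential game of \cite{BHNS}.

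\begin{lemma}\label{lem:avoid}
Let $0<\varepsilon<1$ and $\varepsilon'=(1-2^{-\varepsilon})/2$. Let $(E_i)$ be a countable family in which $E_i$ is $(a_i,b_i,\delta_i)$-thin. Suppose that for every $b$,
\[
\sum_{i:\,b_i=b}\delta_i2^{\varepsilon(b_i-a_i)}\le\varepsilon'.
\]
Then $C_0\setminus\bigcup_iE_i$ has Hausdorff dimension at least $d+1-\varepsilon$.
\end{lemma}

\begin{proof}
Suppose not. Cover $C_0\setminus\bigcup E_i$ by small balls, and replace each ball by all the cubes of one comparable size that meet it. We can do this so that the resulting cubes $C_l$ have levels $b'_l>a_0$ and satisfy $\sum_l2^{-(d+1-\varepsilon)(b'_l-a_0)}\le\varepsilon'$.

Now subdivide $C_0$ repeatedly. At level $b$, discard the cubes that meet some $E_i$ with $b_i=b$, and also the cubes $C_l$ of level $b$. Let $m_b$ be the volume that remains. We claim that $m_b\ge2^{-\varepsilon}m_{b-1}$ for all $b>a_0$. If this holds at the earlier levels, then $m_a\le2^{\varepsilon(b-a)}m_{b-1}$ for $a_0\le a<b$. Hence
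\[
m_{b-1}-m_b\le\sum_{b_i=b}\delta_im_{a_i}+\sum_{b'_l=b}2^{-(d+1)(b-a_0)}m_{a_0}\le2\varepsilon'm_{b-1},
\]
which is the claim. So there is an infinite nested sequence of cubes that are never discarded. Its limit point lies in no $E_i$, and therefore lies in one of the covering balls. Then one cube of the sequence is some $C_l$, a contradiction.
\end{proof}

\section{Unbounded discrepancy: Theorems \ref{thm:max} and \ref{thm:null}}

\subsection{Trigonometric sums attached to a lattice}
Fix a lattice $\Lambda\subset\R^d\times\R$, and write
\[
\Lambda=\{(gm,\zeta\cdot m):m\in\Z^{d+1}\},
\]
where $g$ is a $d\times(d+1)$ matrix and $\zeta\in\R^{d+1}$. Fix $0<\eta\le1/2$ such that every nonzero vector of $\Lambda$ has length at least $4\eta$. Implied constants in this section may depend on $\Lambda$ and $\eta$. Put
\begin{align*}
\cX&:=\{u\ne0:(u,z)\in\Lambda\text{ for some }|z|\le\eta\},\\
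\cX_H&:=\{u\ne0:|u|\le H,\ (u,z)\in\Lambda\text{ for some }|z|\le\eta/2\}.
\end{align*}
By the choice of $\eta$, the set $\cX\cup\{0\}$ is $2\eta$-separated, and each of its points comes from only one lattice point with $|z|\le\eta$.

Let $\KK$ be the field generated by the entries of $g$. Then $|u|^2\in\KK$ for all $u\in\cX$. We say that $u,u'\in\cX$ are in the same \emph{class} if $|u||u'|\in\KK$. Put
\[
\theta:=1+\frac1{2d(d+1)},\qquad J:=4(d+1).
\]
The following is the key lemma. Its proof is given in \S\ref{sec:key}.

\begin{lemma}\label{lem:key}
For all large $H$,
\[
\sum_{c}\#(c\cap\cX_H)^{1/2}\gg H^{(d+\theta)/2}(\log H)^{-J},
\]
where $c$ runs over the classes.
\end{lemma}

\begin{proposition}\label{prop:large}
For every $C>0$ there is an $H$ with the following property. Let
\[
\Phi(x,t)=\sum_{u\in\cX,\ |u|\le2dH}a_u\cos(2\pi|u|t+\varphi_u)\,e(u\cdot x),
\]
where the $\varphi_u$ are real, the $a_u$ are complex, and $|a_u|\ge2^{-d-2}H^{-\sigma-1}$ for $u\in\cX_H$. Then $\sup_{\R^d\times\R}|\Phi|>C$.
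\end{proposition}

\begin{proof}
All sums over $u$ are restricted to the range in the statement. For $\rho>0$ and a class $c$, put
\[
S_\rho(x)=\sum_{|u|=\rho}a_ue^{i\varphi_u}e(u\cdot x),\qquad \Gamma_c(x)=\Big(\sum_{\rho\in\{|u|:\,u\in c\}}|S_\rho(x)|^2\Big)^{1/2}.
\]
Square roots of elements in different square classes of $\KK$ are linearly independent over $\KK$. So the $\Q$-spaces $\KK|u|$, one for each class, have a direct sum. For fixed $x$, the part of $\Phi(x,\cdot)$ that comes from the class $c$ has root mean square at least $\Gamma_c(x)/2$. Lemma \ref{lem:kron} gives $\sum_c\Gamma_c(x)\le8\sup|\Phi|$ for every $x$, and hence
\begin{equation}\label{eq:gamma}
\sum_c[\Gamma_c]_1\le8\sup|\Phi|.
\end{equation}

After division by $\rho$, the frequencies of $S_\rho$ lie on the unit sphere and are $\gg1/H$ apart. By Minkowski's inequality and Lemma \ref{lem:BD},
\[
[\Gamma_c]_{s_0}^2\le\sum_\rho[S_\rho]_{s_0}^2\ll_\varepsilon H^{\varepsilon}\sum_{u\in c}|a_u|^2=H^\varepsilon[\Gamma_c]_2^2
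\]
for every $\varepsilon>0$. Since $s_0>2$, H\"older's inequality now gives, again for every $\varepsilon>0$,
\[
[\Gamma_c]_1\gg_\varepsilon H^{-\varepsilon}[\Gamma_c]_2\gg H^{-\varepsilon-(d+1)/2}\,\#(c\cap\cX_H)^{1/2}.
\]
By \eqref{eq:gamma} and Lemma \ref{lem:key}, $\sup|\Phi|\gg_\varepsilon H^{(\theta-1)/2-2\varepsilon}$. For small $\varepsilon$ this tends to infinity with $H$.
\end{proof}

\subsection{Passing to the limit}
As in \cite{DF1}, we attach to $\alpha$ and $N$ the unimodular lattice
\[
\Lambda(\alpha,N):=\big\{\big(N^{-1/d}k,\ N(k\cdot\alpha-l)\big):k\in\Z^d,\ l\in\Z\big\}.
\]

\begin{proposition}\label{prop:limit}
Suppose that $N_j\to\infty$ and that $\Lambda(\alpha_j,N_j)$ converges to a lattice $\Lambda$. Let $\cR\subset(0,1/2)$ be compact and of positive measure, and let $C>0$. Then
\begin{equation}\label{eq:excess}
\int_\cR\int_{\T^d}\big(N_j^{-\sigma/d}|D_{N_j}(\alpha_j;y,r)|-C\big)_+\,dy\,dr
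\end{equation}
does not tend to zero.
\end{proposition}

\begin{proof}
Suppose that it does. Put $R_j=N_j^{1/d}$ and $C'=\pi C\max_{r\in\cR}r^{-\sigma}$. Let $H$ be given by Proposition \ref{prop:large} for the constant $C'$. With $\tau(t)=(1-|t|)_+$, define
\[
W_j(k)=\tau\big(N_j\|k\cdot\alpha_j\|/\eta\big)\prod_{i=1}^d\tau\big(k_i/(2HR_j)\big).
\]
Each factor is positive definite on $\Z^d$ and equals $1$ at $k=0$. So $W_j$ is the Fourier transform of a probability measure $\nu_j$ on $\T^d$.

The $k\ne0$ with $W_j(k)\ne0$ correspond to the nonzero points $(u,z)\in\Lambda(\alpha_j,N_j)$ with $|z|<\eta$ and $\max|u_i|<2H$. For large $j$ their number is bounded, and they satisfy $|k|\ge\eta R_j$. By \eqref{eq:bessel} and \eqref{eq:coef},
\[
\pi r^{-\sigma}R_j^{-\sigma}(D_{N_j}*\nu_j)(y,r)=F_j(y,r)+o(1)
\]
uniformly on $\T^d\times\cR$, where
\begin{align*}
F_j(y,r)&=\sum_{k\ne0}b_j(k)\cos(2\pi r|k|-\vartheta)\,e(k\cdot y),\\
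b_j(k)&=|k/R_j|^{-\sigma-1}\,W_j(k)\,N_j^{-1}\Delta_{N_j}(k\cdot\alpha_j).
\end{align*}
The functions $F_j$ are defined for all real $r$, and for large $j$ they are uniformly bounded.

By Jensen's inequality, convolution with $\nu_j$ does not increase \eqref{eq:excess}. So the integral of $(|F_j|-C')_+$ over $\T^d\times\cR$ tends to zero. For fixed $t$, the symmetric difference of $\cR$ and $\cR+t/R_j$ has measure tending to zero. By dominated convergence, the average over $(y,r)\in\T^d\times\cR$ of
\begin{equation}\label{eq:local}
\int_{\R^d\times\R}\big(|F_j(y+x/R_j,\,r+t/R_j)|-C'\big)_+\,e^{-|x|-|t|}\,dx\,dt
\end{equation}
tends to zero. Choose points $(y_j,r_j)$ at which \eqref{eq:local} tends to zero.

Along a subsequence, the functions $F_j(y_j+x/R_j,r_j+t/R_j)$ converge pointwise to a function $\Phi$ of the form in Proposition \ref{prop:large}. For $u\in\cX_H$ its coefficients satisfy
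\[
|a_u|\ge H^{-\sigma-1}\cdot2^{-d-1}\cdot\frac2\pi\ge2^{-d-2}H^{-\sigma-1}.
\]
By Fatou's lemma and continuity, $|\Phi|\le C'$ everywhere. This contradicts the choice of $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max} modulo Lemma \ref{lem:key}}
We may assume that $I$ is compact. If the theorem fails, there are $C$, $N_j\to\infty$ and $\alpha_j$ such that $|D_{N_j}(\alpha_j;y,r)|\le CN_j^{\sigma/d}$ on $\T^d\times I$. By Lemma \ref{lem:one}, every $k\ne0$ with $N_j\|k\cdot\alpha_j\|\le1/2$ satisfies $|k|\gg N_j^{1/d}$. So the nonzero vectors of the lattices $\Lambda(\alpha_j,N_j)$ are bounded away from zero. By Mahler's criterion, a subsequence of these lattices converges. This contradicts Proposition \ref{prop:limit} with $\cR=I$. \qed

\subsection{Proof of Theorem \ref{thm:null} modulo Lemma \ref{lem:key}}
The function $\limsup_N N^{-\sigma/d}|D_N(\alpha;y,r)|$ is invariant under $y\mapsto y+\alpha$. By ergodicity, for each $r$ it is almost everywhere constant in $y$. Suppose that $\Low(\alpha)$ has positive measure. Then there are a constant $C$ and a compact set $\cR$ of positive measure such that this function is less than $C$ almost everywhere on $\T^d\times\cR$. The measure of the part of $\T^d\times\cR$ where $|D_N|>CN^{\sigma/d}$ then tends to zero. By the Cauchy--Schwarz inequality,
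\begin{equation}\label{eq:CS}
\int_\cR\int_{\T^d}(|D_N|-CN^{\sigma/d})_+\,dy\,dr=o\big(\|D_N\|_{L^2(\T^d\times\cR)}\big).
\end{equation}

Suppose first that $\alpha$ is badly approximable. By Lemma \ref{lem:L2} with $\kappa=N^{1/d}$, the right side of \eqref{eq:CS} is $o(N^{\sigma/d})$. The lattices $\Lambda(\alpha,N)$ lie in a compact set, so this contradicts Proposition \ref{prop:limit}.

Suppose now that $\alpha$ is not badly approximable. Choose $k_j$ with $|k_j|^d\|k_j\cdot\alpha\|\to0$ such that $k_j$ minimizes $|k|^d\|k\cdot\alpha\|$ over $0<|k|\le|k_j|$. Put
\[
N_j=\big\lfloor(2\|k_j\cdot\alpha\|)^{-1}\big\rfloor,\qquad M_j=N_j|k_j|^{-\sigma-1}.
\]
Then $N_j\to\infty$ and $N_j^{\sigma/d}/M_j=(|k_j|^d/N_j)^{(\sigma+1)/d}\to0$. Lemma \ref{lem:L2} applies with $\kappa=|k_j|$ and $c=1/4$, and shows that the $L^2$ norm of $D_{N_j}$ is $O(M_j)$. By \eqref{eq:CS}, the integral of $|D_{N_j}|$ over $\T^d\times\cR$ is $o(M_j)$. This contradicts Lemma \ref{lem:one}. \qed

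\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}
The idea is that a prime which divides $|u|^2$ exactly once must divide $|u'|^2$ for every $u'$ in the same class. In order to speak of primes, we first pass to a number field.

\subsubsection{Specialization}
Let $A$ be the integral closure in $\KK$ of the $\Q$-algebra generated by the entries of $g$. By Noether's finiteness theorem, $A$ is a finitely generated $\Q$-algebra. A finite system of polynomial equations and inequalities over $\Q$ that has a real solution also has a real algebraic one. Hence there is a homomorphism $\phi$ from $A$ onto a real number field for which $\phi(g)$ is as close to $g$ as we wish. We take it so close that $m\mapsto(\phi(g)m,\zeta\cdot m)$ is invertible on $\R^{d+1}$.

Let $\LL=\phi(A)(\sqrt{-1})$. Let $g'$ be a positive integer multiple of $\phi(g)$ whose entries are algebraic integers, and put
\[
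Q(m):=|g'm|^2 .
\]
If $m,m'\in\Z^{d+1}$ and $|gm||gm'|\in\KK$, then this number lies in $A$, because its square does. Therefore
\begin{equation}\label{eq:square}
gm\text{ and }gm'\text{ are in the same class}\ \Longrightarrow\ Q(m)Q(m')\text{ is a square in }\LL .
\end{equation}
None of these choices depends on $H$.

\subsubsection{A progression}
The convex body
\[
S=\{m\in\R^{d+1}:|gm|\le H,\ |\zeta\cdot m|\le\eta/2\}
\]
has volume $\asymp H^d$ and diameter $O(H)$. Let $\lambda_1\le\dots\le\lambda_{d+1}$ be its successive minima, attained at linearly independent vectors $v_i\in\Z^{d+1}$. Put $X_i=((d+1)\lambda_i)^{-1}$ and $V=X_1\cdots X_d$. We have $X_1\ll H$, and $VX_{d+1}\asymp H^d$ by Minkowski's second theorem. As the $X_i$ are non-increasing, it follows that
\begin{equation}\label{eq:sides}
V\gg H^{d^2/(d+1)}=H^{d-1+1/(d+1)},\qquad X_d\gg H^{1/(d+1)},\qquad X_{d+1}\gg1 .
\end{equation}
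In particular $|v_i|\ll H$ for all $i$. The progression
\[
\mathcal P=\{x_1v_1+\dots+x_{d+1}v_{d+1}:x_i\in\Z,\ |x_i|\le X_i\}
\]
lies in $S$. Fixing $x_{d+1}$ divides it into $\asymp H^d/V$ \emph{layers}. Each layer is parametrized by the box $\mathcal B=\{x\in\Z^d:|x_i|\le X_i\}$, which has $\asymp V$ points.

Let $M$ be the matrix with columns $g'v_1,\dots,g'v_d$. We claim that $\det M\ne0$ when $H$ is large. Otherwise $g'$ maps the span of $v_1,\dots,v_d$ into a hyperplane of $\R^d$. The fixed invertible map $m\mapsto(g'm,\zeta\cdot m)$ then sends the layer $x_{d+1}=0$ into a union of $O(H^{d-1})$ unit balls. This gives $V\ll H^{d-1}$, contrary to \eqref{eq:sides}.

On each layer, $Q$ has the form $|Mx+b|^2$, where $b=x_{d+1}g'v_{d+1}$. In particular, $Q$ has at most one zero on each layer.

\subsubsection{Congruences}
Put $P=H^{\theta/J}$. For large $H$ we have
\begin{equation}\label{eq:P}
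4P^2\le X_i\le P^J\quad(1\le i\le d),\qquad P^{Jd}/V\le H .
\end{equation}
Let $\mathscr P$ be the set of rational primes $p\in(P,2P]$ that lie below an unramified prime $\fp$ of $\LL$ of degree one with $\fp\nmid\det M$. Fix one such $\fp$ for each $p$. We shall use the following observation several times:
\begin{equation}\label{eq:few}
\text{a nonzero integer of }\LL\text{ of norm }H^{O(1)}\text{ has }O(1)\text{ prime divisors of norm}>P .
\end{equation}
Together with the prime ideal theorem, it gives $\#\mathscr P\asymp P/\log P$. Since $\sqrt{-1}\in\LL$, every $p\in\mathscr P$ is $1$ modulo $4$.

Reduce $M$ modulo $\fp$, and let $Z_p=\{x\in\F_p^d:Mx\cdot Mx=0\}$. On each layer, the condition $\fp\mid Q$ says that $x$ lies in a translate of $Z_p$. Write $w=(M^{T})^{-1}\xi$ for $\xi\in\F_p^d$. Evaluating Gauss sums gives
\begin{align*}
c_p(\xi)&:=p^{-d}\sum_{x\in Z_p}e(-\xi\cdot x/p)\\
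&\phantom{:}=\frac{1_{\xi=0}}{p}+p^{-1-d/2}\sum_{a\in\F_p^*}\Big(\frac ap\Big)^{d}e\Big(-\frac{(4a)^{-1}\,w\cdot w}{p}\Big).
\end{align*}
Hence $1\le p\,c_p(0)\le2$. Now let $\xi\ne0$. For $d\ge4$ the trivial bound for the sum gives $p|c_p(\xi)|\le1/p$. For $d=3$ the same holds, since the sum has modulus at most $\sqrt p$. For $d=2$ it holds unless $w\cdot w=0$, in which case $p|c_p(\xi)|\le1$.

For $\xi\in\Z^d\setminus\{0\}$, the algebraic integer $Q^*(\xi)=|\operatorname{adj}(M)^T\xi|^2$ is nonzero, because $M$ is real and invertible. Put $\omega_p(\xi)=1$ if $\fp\mid Q^*(\xi)$, and $\omega_p(\xi)=1/p$ otherwise. We have shown that the mean zero function $f_p=1_{Z_p}-c_p(0)$ satisfies $|\widehat f_p(\xi)|\le\omega_p(\xi)/p$. By \eqref{eq:few},
\begin{equation}\label{eq:omega}
\sum_{p\in\mathscr P}\omega_p(\xi)\ll1\qquad(0<|\xi|\le H^2).
\end{equation}

For $1\le j\le J$, let $\mathscr Q_j$ be the set of products of $j$ distinct primes from $\mathscr P$. Let $q\in\mathscr Q_j$, and let $t_p\in\F_p^d$ be arbitrary. We expand in characters modulo $q$, using the Chinese remainder theorem and the invariance of $Z_p$ under scalars. This gives
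\begin{equation}\label{eq:error}
\Big|\sum_{x\in\mathcal B}\prod_{p\mid q}f_p(x+t_p)\Big|\le\frac Vq\,\mathcal E(q),
\end{equation}
where
\[
\mathcal E(q):=\frac1V\sum_{\substack{\xi\in\Z^d\setminus\{0\}\\ \max|\xi_i|\le(2P)^j}}\ \prod_{i=1}^d\min\Big(3X_i,\frac{(2P)^j}{|\xi_i|}\Big)\prod_{p\mid q}\omega_p(\xi).
\]
By \eqref{eq:P} we have $\max(1,P^j/X_i)\le(P^J/X_i)^{j/J}$. So \eqref{eq:omega} and \eqref{eq:P} give
\[
\sum_{q\in\mathscr Q_j}\mathcal E(q)\ll(\log H)^d\prod_{i=1}^d\max(1,P^j/X_i)\le(\log H)^dH^{j/J}=(\log H)^dP^{j/\theta}.
\]
Since $\theta>1$ and $\#\mathscr Q_j\asymp(P/\log P)^j$, the average of $\mathcal E$ over $\mathscr Q_j$ tends to zero as $H\to\infty$.

Call $q\in\mathscr Q_J$ \emph{good} if $\sum_{1<q'\mid q}\mathcal E(q')\le2^{-J-1}$. For large $H$, at least half of the elements of $\mathscr Q_J$ are good. So there are $\gg H^\theta(\log H)^{-J}$ good moduli. Let $q$ be good. Expand $\prod_{p\mid q}(c_p(0)+f_p)$ and apply \eqref{eq:error} to each divisor $q'>1$ of $q$. On each layer, the main term is at least $V/q$ and is $O(V/q)$, while the other terms total at most $V/(2q)$. Thus the set
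\[
\mathcal P_q:=\{m\in\mathcal P:\fp\mid Q(m)\text{ for all }p\mid q\}
\]
has $\asymp V/q$ points on each layer, and
\begin{equation}\label{eq:Pq}
\#\mathcal P_q\asymp H^{d-\theta}\qquad(q\text{ good}).
\end{equation}

\subsubsection{Finishing the proof of Lemma \ref{lem:key}}
By \eqref{eq:sides}, $V/H^\theta\to\infty$. So \eqref{eq:Pq} remains true when the zeros of $Q$ are removed. By \eqref{eq:few}, every other point lies in $O(1)$ of the sets $\mathcal P_q$. Hence there are $\gg H^d(\log H)^{-J}$ points $m\in\mathcal P$ with $Q(m)\ne0$ that lie in $\mathcal P_q$ for some good $q$.

The congruence $w\cdot w\equiv0\pmod{p^2}$ has at most $2p^{2d-2}$ solutions $w\in(\Z/p^2\Z)^d$ that are nonzero modulo $p$, and $p^d$ other solutions. As $p^2\le X_i$ for $i\le d$, it follows that $\fp^2\mid Q(m)$ for only $O(H^d/p^2)$ points of $\mathcal P$. We discard these points for all $p\in\mathscr P$, which removes $O(H^d/P)$ points in total. There remains a set $\mathcal G$ with
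\[
\#\mathcal G\gg H^d(\log H)^{-J}.
\]
Since $Q(m)\ne0$ implies $gm\ne0$, the map $m\mapsto gm$ embeds $\mathcal G$ in $\cX_H$.

Let $m\in\mathcal G\cap\mathcal P_q$ with $q$ good. For every $p\mid q$, the prime $\fp$ divides $Q(m)$ exactly once. If $m'\in\mathcal G$ and $gm'$ is in the class of $gm$, then \eqref{eq:square} forces $m'\in\mathcal P_q$. By \eqref{eq:Pq}, each class contains $O(H^{d-\theta})$ points of $g\mathcal G$. Therefore
\[
\sum_c\#(c\cap\cX_H)^{1/2}\ge\sum_c\#(c\cap g\mathcal G)^{1/2}\gg\frac{\#\mathcal G}{H^{(d-\theta)/2}}\gg H^{(d+\theta)/2}(\log H)^{-J}.
\]
This proves Lemma \ref{lem:key}, and with it Theorems \ref{thm:max} and \ref{thm:null}. \qed

\section{Full dimension: Theorem \ref{thm:dim}}

We lift $y$ to $\R^d$ and fix a cube $C_0\subset U$ of level $a_0$. Until \S\ref{sec:finish}, $\alpha$ is a fixed badly approximable vector, and implied constants may depend on $\alpha$ and $C_0$. The letters $R,K,Y$ denote powers of two with $R,Y\ge1$ and $K\ge2$, and we always write $H=K/R$.

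\subsection{Preparation for the proof of Theorem \ref{thm:dim}}
Choose a smooth function $\psi$ on $\R^d$ that is supported in $|u|<1$ and equals $1$ on $|u|\le1/2$. Define $\chi_{r,K}$ by
\[
\widehat\chi_{r,K}(k)=\big(\psi(k/K)-\psi(2k/K)\big)\widehat\chi_r(k).
\]
Then $\sum_K\chi_{r,K}$ converges to $\chi_r$ at every point off the sphere $\partial B(0,r)$.

Choose a smooth even function $w$ that is supported in $(-2,2)$ and equals $1$ on $[-1,1]$. The functions $w_R(t)=w(R^d\|t\|)$ are smooth on $\T$. They satisfy $w_1=1$ and $w_Rw_{2R}=w_{2R}$, and we also put $w_{1/2}=1$. Define
\[
G_{R,K}(y,r):=R^{\sigma+1}\sum_k\widehat\chi_{r,K}(k)\,w_R(k\cdot\alpha)\,e(k\cdot y).
\]
The frequencies of $G_{R,K}$ lie in
\[
\cK=\{k\in\Z^d:K/4\le|k|\le K,\ \|k\cdot\alpha\|\le2R^{-d}\}.
\]
Since $\alpha$ is badly approximable, $\cK$ is empty unless $H\gg1$. For the same reason, distinct points of $\cK$, or of $\cK+\cK$, are $\gg R$ apart. So both sets have $O(H^d)$ elements. By \eqref{eq:bessel}, the coefficients of $G_{R,K}$ are $O(H^{-\sigma-1})$, and
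\begin{equation}\label{eq:trivial}
|G_{R,K}|\ll H^\sigma,\qquad|\nabla_{y,r}G_{R,K}|\ll KH^\sigma .
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $0<\beta<\sigma$ and $(y,r)\in C_0$. Suppose that no point $n\alpha$ lies on $\partial B(y,r)$. Suppose also that there is a constant $C$ such that, for all $R,K,Y$,
\begin{equation}\label{eq:target}
\max_{|n|\le(RY)^d}|G_{R,K}(y+n\alpha,r)|\le CH^{-\beta}Y^{\sigma-\beta}.
\end{equation}
Then $(y,r)\in\Low(\alpha)$.
\end{lemma}

\begin{proof}
Given $N$, let $R_1$ be the power of two with $R_1^d\le N<(2R_1)^d$. Then
\[
\Delta_N(t)=\Delta_N(t)w_{R_1}(t)+\sum_{R<R_1}(1-e(-Nt))h_R(t)w_R(t),
\]
where $h_R(t)=(1-w_{2R}(t))w_{R/2}(t)/(1-e(-t))$. The function $h_R$ is supported where $\|t\|\asymp R^{-d}$, and its $j$-th derivative is $O_j(R^{d(j+1)})$. Hence $\widehat h_R(n)\ll(1+|n|/R^d)^{-2}$. Omitting $r$ from the notation for $G$, we obtain
\begin{multline*}
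\sum_{0\le n<N}\chi_{r,K}(y-n\alpha)=R_1^{-\sigma-1}\sum_{0\le n<N}G_{R_1,K}(y-n\alpha)\\
+\sum_{R<R_1}R^{-\sigma-1}\sum_{n\in\Z}\widehat h_R(n)\big(G_{R,K}(y+n\alpha)-G_{R,K}(y+(n-N)\alpha)\big).
\end{multline*}
Since $(\sigma-\beta)/d<1$, \eqref{eq:target} shows that the term belonging to each $R\le R_1$ is
\[
\ll CR^{d-\sigma-1}(K/R)^{-\beta}(R_1/R)^{\sigma-\beta}=CR_1^\sigma(R/R_1)^\beta(K/R)^{-\beta}.
\]
This term vanishes unless $K\gg R$. Summing over $K$ and then over $R$ gives $D_N(\alpha;y,r)\ll CR_1^\sigma\le CN^{\sigma/d}$.
\end{proof}

\subsection{Two moment estimates}

\begin{lemma}\label{lem:moments}
Let $H\ge1$, and let $\langle\cdot\rangle$ denote the average over $(y,r)$ in a cube of side $2^{-a_0}/R$ contained in $C_0$. Then
\begin{align}
\Big\langle\max_{|n|\le(RY)^d}|G_{R,K}(y+n\alpha,r)|^2\Big\rangle&\ll Y^dH^{-1},\label{eq:second}\\
\Big\langle\sup_{y'\in\T^d}|G_{R,K}(y',r)|^4\Big\rangle&\ll H^{4\sigma-1/2}.\label{eq:fourth}
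\end{align}
\end{lemma}

\begin{proof}
In both parts we majorize the indicator of an interval of length $2^{-a_0}/R$ by a multiple of a translated Fej\'er kernel whose Fourier transform is supported in $[-R,R]$. Since each point of $\cK$ has $O(1)$ others within distance $dR$, this shows that
\begin{equation}\label{eq:sieve}
\Big\langle\Big|\sum_{k\in\cK}a_k(r)e(k\cdot y)\Big|^2\Big\rangle\ll\sup_r\sum_{k\in\cK}|a_k(r)|^2
\end{equation}
for any coefficients $a_k(r)$.

Let $\epsilon_k\in[-1/2,1/2)$ be congruent to $k\cdot\alpha$ modulo one. For real $s$, let $\gamma(s)$ be the sum obtained from $G_{R,K}(y,r)$ by multiplying its $k$-th term by $e(s\epsilon_k)$. Then $\gamma(n)=G_{R,K}(y+n\alpha,r)$. Sobolev's inequality on intervals of length $R^d$ gives
\[
\max_{|s|\le(RY)^d}|\gamma(s)|^2\ll R^{-d}\int_{|s|\le(RY)^d}\big(|\gamma(s)|^2+|R^d\gamma'(s)|^2\big)\,ds .
\]
For each $s$, both $\gamma(s)$ and $R^d\gamma'(s)$ have $O(H^d)$ coefficients of size $O(H^{-\sigma-1})$. By \eqref{eq:sieve}, the integrand has average $O(H^{-1})$. This proves \eqref{eq:second}.

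By \eqref{eq:bessel} we can write $G_{R,K}=r^\sigma(G^++G^-)+O(H^{\sigma-1})$, where
\[
G^\pm(y,r)=\sum_{k\in\cK}c_k^\pm\,e(k\cdot y\pm r|k|),\qquad c^\pm_k\ll H^{-\sigma-1},
\]
and the $c_k^\pm$ do not depend on $r$. The Cauchy--Schwarz inequality, applied to the Fourier series of $(G^\pm)^2$, gives
\[
\sup_{y'}|G^\pm(y',r)|^4\le\#(\cK+\cK)\int_{\T^d}|G^\pm(y',r)|^4\,dy' .
\]
The average of the right side over $r$ is $\ll H^{d}H^{-4\sigma-4}\mathcal N$, where $\mathcal N$ is the number of quadruples in $\cK$ with
\[
k_1+k_2=k_3+k_4,\qquad\big||k_1|+|k_2|-|k_3|-|k_4|\big|\le R .
\]
Fix $k_1,k_2$, and put $v=k_1+k_2$ and $s_1=|k_1|+|k_2|$. For $s\ge0$, the ellipsoid $\{u:|u|+|v-u|\le s\}$ has volume proportional to $s(s^2-|v|^2)_+^{\sigma}$. As $\sigma\ge1/2$ and $|v|\le s_1\le2K$, the shell
\[
\big\{u:\big||u|+|v-u|-s_1\big|\le3R\big\}
\]
has volume $O(K^{d-1/2}R^{1/2})$. It contains disjoint balls of radius $\gg R$ around the possible points $k_3$. So there are $O(H^{d-1/2})$ such points, and $\mathcal N\ll H^{3d-1/2}$. Since $4d-4\sigma-4=4\sigma$, this proves \eqref{eq:fourth}.
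\end{proof}

For small $\beta>0$, put $\mu=(\sigma-\frac1{16}+\beta)/(\sigma-\beta)$. As $\beta\to0$, $\mu$ tends to a number less than $1$. We fix $\beta=\beta(d)\in(0,1/4)$ so small that
\begin{equation}\label{eq:beta}
\mu(1+2\beta)-1+2\beta\le-\beta .
\end{equation}
Let $E_{R,K}(\alpha)$ be the set of $(y,r)\in C_0$ for which \eqref{eq:target}, with $C=1$, fails for some $Y$.

\begin{proposition}\label{prop:thin}
Let $a=a_0+\log_2R$ and $b=a+(d+2)\log_2H$. If $H$ is large enough in terms of $\alpha$ and $C_0$, then $E_{R,K}(\alpha)$ is $(a,b,H^{-\beta/2})$-thin.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:target} fails for some $Y$. If $Y\ge H^\mu$, then $\sup_{y'}|G_{R,K}(y',r)|>H^{\sigma-1/16}$. Otherwise $Y$ is one of $O(\log H)$ values below $H^\mu$. By \eqref{eq:trivial}, both this supremum and the maximum in \eqref{eq:target} vary by $O(H^{-1})$ on a cube of level $b$. So on any cube of level $b$ in $C_0$ that meets $E_{R,K}(\alpha)$, one of the inequalities
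\begin{align*}
\sup_{y'}|G_{R,K}(y',r)|&>\tfrac12H^{\sigma-1/16},\\
\max_{|n|\le(RY)^d}|G_{R,K}(y+n\alpha,r)|&>\tfrac12H^{-\beta}Y^{\sigma-\beta}\qquad(Y<H^\mu)
\end{align*}
holds at every point. Now fix a cube of level $a$. By \eqref{eq:fourth}, the first inequality holds on a proportion $O(H^{-1/4})$ of it. By \eqref{eq:second} and \eqref{eq:beta}, each of the others holds on a proportion $\ll Y^{1+2\beta}H^{-1+2\beta}\le H^{-\beta}$. The total is $O(H^{-\beta}\log H)$, which is at most $H^{-\beta/2}$ for large $H$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:dim}}\label{sec:finish}
Let $0<\varepsilon<\beta/(4(d+2))$, and let $\varepsilon'$ be as in Lemma \ref{lem:avoid}. For each $l$, choose $H_l$ so large that Proposition \ref{prop:thin} applies to $\alpha_l$ for all $H\ge H_l$, and that
\[
\sum_{H\ge H_l}H^{-\beta/4}\le2^{-l}\varepsilon',
\]
where the sum is over powers of two. Consider the sets $E_{R,K}(\alpha_l)$ with $H\ge H_l$. Given $l$, $H$ and the level $b$, there is at most one such set, and it contributes $H^{-\beta/2+\varepsilon(d+2)}\le H^{-\beta/4}$ to the sum in Lemma \ref{lem:avoid}. So the points of $C_0$ that avoid all these sets form a set of dimension at least $d+1-\varepsilon$.

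At such a point, \eqref{eq:target} holds for every $\alpha_l$, with a constant depending on $l$. For $H\ge H_l$ this is true by construction, and for $H<H_l$ it follows from \eqref{eq:trivial}. The pairs $(y,r)$ for which some $n\alpha_l$ lies on $\partial B(y,r)$ form a set of dimension $d$, so we may discard them. By Lemma \ref{lem:reduce}, the remaining points lie in $\bigcap_l\Low(\alpha_l)$. Letting $\varepsilon\to0$ completes the proof. \qed

\section{Future direction}

In Lemma \ref{lem:key}, the constants depend on a number field attached to the limit lattice. Some uniformity in the lattice would be needed to obtain a rate in Theorem \ref{thm:max}. Hardy's result for the circle problem suggests the following.

\begin{problem}
Is $\limsup_N\overline D_N(\alpha)/(N\log N)^{\sigma/d}>0$ for every $\alpha\in\R^d$?
\end{problem}

Both parts of this paper rely on varying the radius, and our methods say nothing about a single radius.

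\begin{problem}
Are there $\alpha$ and $r$ such that $\sup_y|D_N(\alpha;y,r)|=O(N^{\sigma/d})$?
\end{problem}

Finally, the arithmetic in \S\ref{sec:key} uses the fact that the squared support function of a ball is a quadratic form. It would be interesting to know whether Theorem \ref{thm:max} holds for the homothetic copies of every smooth convex body of positive curvature.

\begin{thebibliography}{99}

\bibitem{BHNS} D.~Badziahin, S.~Harrap, E.~Nesharim and D.~Simmons, \emph{Schmidt games and Cantor winning sets}, Ergodic Theory Dynam. Systems 45 (2025), 71--110.

\bibitem{BV} D.~Badziahin and S.~Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011), 2766--2796.

\bibitem{Beck87} J.~Beck, \emph{Irregularities of distribution. I}, Acta Math. 159 (1987), 1--49.

\bibitem{Beck94} J.~Beck, \emph{Probabilistic Diophantine approximation, I. Kronecker sequences}, Ann. of Math. 140 (1994), 109--160.

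\bibitem{BC} J.~Beck and W.~W.~L.~Chen, \emph{Irregularities of distribution}, Cambridge University Press, 1987.

\bibitem{BG} B.~Borda and F.~Giannoni, \emph{Equidistribution of number theoretic point sets in the torus and the sphere in Wasserstein metric and $L^2$ discrepancy}, arXiv:2610.10881.

\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{BCT} L.~Brandolini, L.~Colzani and G.~Travaglini, \emph{Irregularities of distribution and Fourier transforms of multi-dimensional convex bodies}, arXiv:2503.00973.

\bibitem{DF1} D.~Dolgopyat and B.~Fayad, \emph{Deviations of ergodic sums for toral translations I. Convex bodies}, Geom. Funct. Anal. 24 (2014), 85--115.

\bibitem{DF2} D.~Dolgopyat and B.~Fayad, \emph{Limit theorems for toral translations}, Proc. Sympos. Pure Math. 89, Amer. Math. Soc., 2015; arXiv:2006.11748.

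\bibitem{Hardy} G.~H.~Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) 15 (1916), 1--25.

\bibitem{Har} G.~Harman, \emph{On the Erd\H{o}s--Tur\'an inequality for balls}, Acta Arith. 85 (1998), 389--396.

\bibitem{Ing} A.~E.~Ingham, \emph{On two classical lattice point problems}, Proc. Cambridge Philos. Soc. 36 (1940), 131--138.

\bibitem{Mon} H.~L.~Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series in Mathematics 84, Amer. Math. Soc., 1994.

\bibitem{PS} Y.~Peres and W.~Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010), 295--300.

\bibitem{Sch} W.~M.~Schmidt, \emph{Irregularities of distribution. IV}, Invent. Math. 7 (1969), 55--82.

\end{thebibliography}

\end{document}
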